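\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\calA{\mathscr{A}}
\def\calK{\mathscr{K}}
\def\calR{\mathscr{R}}
\def\calU{\mathscr{U}}
\def\calZ{\mathscr{Z}}
\def\bA{\overline{\calA}}
\def\wL{\widehat{\Lambda}}
\def\wZ{\widehat{Z}}
\def\Conf{\mathrm{Conf}}
\def\bConf{\overline{\Conf}}
\def\Tr{\mathrm{Tr}}
\def\ev{\mathrm{ev}}
\def\pr{\mathrm{pr}}
\def\ad{\mathrm{ad}}
\def\Cf{\mathrm{Cf}}

\begin{document}

\title[Topological invariance of the count of AL-graphs]{Topological invariance and nontriviality of the count of AL-graphs in surface bundles over $S^1$}
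\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By counting graphs in a 3-manifold $M$ fibered over $S^1$, Watanabe defined an invariant $\wZ_n$ of the fibration, a spin structure and a concordance class of fiberwise Morse functions. We prove that $\wZ_n$ depends neither on the Morse function nor on the spin structure, and that its anomaly correction is zero. Its values for all fibrations of $M$ are specializations of one invariant of the oriented manifold $M$. The construction extends to all acyclic coefficient rings, commutative or not. We also prove that $\wZ_n$ is nontrivial in every degree: its values on fibered manifolds with $b_1=1$ span an infinite-dimensional space.
\end{abstract}
\maketitle

\section{\bf Introduction}

Chern--Simons perturbation theory assigns to a homology 3-sphere a series of trivalent graphs, whose coefficients are integrals over configuration spaces \cite{AS,Ko,KT,Les1}. When $b_1>0$, the propagator used in these integrals does not exist with constant coefficients. For $b_1=1$, Ohtsuki \cite{Oh} obtained an equivariant invariant by refining the LMO invariant, and Lescop \cite{Les2} constructed a 2-loop invariant from propagators with coefficients in $\wL=\Q(t)$. For a surface bundle $\kappa:M\to S^1$, Watanabe \cite{Wa1} built such a propagator out of the ``AL-paths'' of a fiberwise Morse function $f$. In \cite{Wa2} he counted trivalent graphs with $2n$ vertices whose edges are AL-paths, and obtained an element
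\[ \wZ_n(M,\mathfrak{s},[\kappa],[f]) \]
of the space $\calA_n(\wL)$ of $\wL$-colored graphs. His main theorem \cite[Theorem~3.4]{Wa2} states that it is determined by $M$, a spin structure $\mathfrak{s}$, the class $[\kappa]\in H^1(M;\Z)$ and the concordance class $[f]$. Concordance is a restrictive relation, and the question whether $\wZ_n$ survives more general changes of $f$, such as the pentagon move, is left open in \cite[\S7]{Wa2}.

In this paper we remove the auxiliary data and show that the resulting invariant is nontrivial. The results are as follows.
\begin{enumerate}
\item $\wZ_n$ is independent of $f$ and $\mathfrak{s}$, and it equals the uncorrected count of graphs. Moreover, there is an invariant $\calZ_n(M)$ of the oriented manifold $M$ such that
\[ \wZ_n(M,\mathfrak{s},[\kappa],[f])=\kappa_*\calZ_n(M) \]
for all $\mathfrak{s}$, $\kappa$ and $f$ (Theorem~\ref{thm:main}).
\item No fibration is needed. There is an invariant for every closed oriented 3-manifold with an acyclic representation of $\pi_1(M)$ in a ring with involution (Theorem~\ref{thm:general}). This is exactly the range in which a propagator exists (Proposition~\ref{prop:exist}).
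\item For every $n\geq1$, $\wZ_n$ takes infinitely many values on mapping tori whose monodromies induce the same map on homology. Its values on fibered manifolds with $b_1=1$ span an infinite-dimensional space (Theorem~\ref{thm:nontrivial}).
\end{enumerate}
One might further hope that $\wZ_n$ sees all graphs colored by Laurent polynomials, as a universal finite type invariant would. Its target does not allow this. Every uncolored graph is zero in $\calA_n(\wL)$ (Proposition~\ref{prop:uncolored}), and for $n=1$ so is every graph with polynomial colors (Proposition~\ref{prop:poly}). For this reason the proof of (3) uses the poles of the invariant.

The closest earlier work is \cite{Wa3}, where Watanabe constructs a topological invariant in $\calA_n(\wL)$ of manifolds with $b_1=1$ from Fukaya's Morse homotopy theory. That invariant counts different graphs. It is not identified there with $\wZ_n$, and the abundance of nontrivial values is stated as an expectation. A variant for degree one maps to the 3-torus is given in \cite{Wa4}. Invariants for acyclic local systems of finite rank go back to \cite{AS,BC}; the role of self-loops was clarified by Cattaneo--Shimizu \cite{CS} for two loops and by Kodani--Liu \cite{KL} for more.

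Our proof of (2) adapts the Stokes argument of these papers, in the form with a separate propagator on each edge \cite{KT,Les1}, and uses Kontsevich's involution \cite{Ko}. The proof of Proposition~\ref{prop:uncolored} uses antisymmetric graphs with three legs, as in Vogel's work \cite{Vo}. That allowing all denominators may kill graphs was noticed by Lescop (see \cite[\S2.2]{Wa5}) and, for Laurent series, by March\'e \cite{Ma}. The proof of (3) combines iterated residues (cf.\ \cite{BV}) with contractions of the Johnson homomorphism along graphs (cf.\ \cite{KM}).

\subsection{Conventions}
Throughout, $M$ is a closed connected oriented smooth 3-manifold, $\pi=\pi_1(M)$, $\Lambda=\Q[t^{\pm1}]$ and $n\geq1$. A form with coefficients in a local system of $\Q$-vector spaces, possibly of infinite rank, is locally a finite sum of real forms times parallel sections. Such forms compute the cohomology of the local system tensored with $\R$. We regard a $\Q$-vector space $E$ as a subset of $E\otimes\R$. A change of orientation conventions multiplies our invariants by a sign depending only on $n$; we fix this sign to agree with \cite{Wa2}.

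\subsection{Organization}
In \S\ref{s:prelim} we define the spaces of graphs, prove that certain graphs vanish, and recall $\wZ_n$. In \S\ref{s:inv} we define $\calZ_n$ and state the invariance theorems, which are proved in \S\ref{s:proof}. In \S\ref{s:nontrivial} we prove nontriviality. In \S\ref{s:rem} we discuss what the target space forgets.

\section{\bf Preliminaries}\label{s:prelim}

\subsection{Graphs}
Graphs are finite, connected and trivalent, and may have multiple edges and self-loops. Each edge $e$ is oriented, from its half-edge $e_-$ to its half-edge $e_+$. A \emph{vertex-orientation} is a cyclic order of the half-edges at each vertex.

A \emph{coefficient ring} is an associative unital $\Q$-algebra $R$ with an anti-involution $r\mapsto\bar r$ and a chosen subgroup $G\subset R^\times$ such that $\bar g=g^{-1}$ for $g\in G$. For $\Lambda$ and $\wL$ we take $\bar t=t^{-1}$ and $G=\langle t\rangle$.

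\begin{Def}
$\calA_n(R)$ is the $\Q$-vector space spanned by the isomorphism classes of vertex-oriented graphs with $2n$ vertices and with edges colored by elements of $R$, modulo the following relations.
\begin{itemize}
\item \emph{Linearity} in the color of each edge.
\item \emph{Orientation reversal}: an edge may be reversed if its color $r$ is replaced by $\bar r$.
\item \emph{Holonomy}: given a vertex $v$ and $g\in G$, one may multiply the colors of the edges leaving $v$ by $g$ on the left, and those of the edges entering $v$ by $g^{-1}$ on the right.
\item \emph{AS}: reversing the cyclic order at one vertex changes the sign.
\item \emph{IHX}: $(ab|cd)+(bc|ad)+(ca|bd)=0$. Here $(ab|cd)$ has two vertices with half-edges $(a,b,e_-)$ and $(e_+,c,d)$, the edge $e$ is colored by $1$, and the three graphs agree elsewhere.
\end{itemize}
A graph is \emph{uncolored} if all its colors are $1$. Let $\calU_n(R)$ be the span of the uncolored graphs and put $\bA_n(R)=\calA_n(R)/\calU_n(R)$.
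\end{Def}

For $R=\Lambda,\wL$ these are the spaces of \cite[Definition~2.1]{Wa2}, which follows \cite{GR}.

A \emph{labeled graph} has vertex set $\{1,\dots,2n\}$ and edge set $\{1,\dots,3n\}$. Thus it is a three-to-one map from the set of half-edges $\{1_-,1_+,\dots,(3n)_-,(3n)_+\}$ to $\{1,\dots,2n\}$ that gives a connected graph. We choose its vertex-orientation so that listing the half-edges vertex by vertex gives an even permutation of the list $1_-,1_+,2_-,2_+,\dots$. Modulo AS there is only one such choice. The symbol $\sum_\Gamma$ denotes the sum over all labeled graphs.

\subsection{Graphs that vanish}

\begin{Lem}\label{lem:bridge}
\begin{enumerate}
\item A graph with a self-loop colored by $1$ is zero in $\calA_n(R)$.
\item Suppose that $R$ is commutative and $1-g$ is invertible for some $g\in G$. Then every graph with a separating edge is zero. In particular, every graph with a self-loop is zero.
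\end{enumerate}
\end{Lem}
\begin{proof}
For (1), reverse the loop and apply AS. For (2), apply Holonomy at all vertices on one side of the separating edge. This multiplies the color of that edge by $g$ and changes no other color. Hence the graph is zero if this color is divisible by $1-g$, which is always the case.
\end{proof}

\begin{Prop}\label{prop:uncolored}
If $1-g$ is invertible in $R$ for some $g\in G$, then $\calU_n(R)=0$ for all $n$.
\end{Prop}
\begin{proof}
Using the homomorphism $t\mapsto g$, we may assume that $R=\Lambda[(1-t)^{-1}]$. Let $\Gamma$ be uncolored. By Lemma~\ref{lem:bridge} we may assume that it has no separating edge. Deleting a vertex then leaves a connected graph with three legs. Let $T$ be its antisymmetrization with respect to the legs, that is, the signed average over their six permutations. Let $\theta(p,q,r)\in\calA_n(R)$ be obtained by joining the legs of $T$ to a new vertex, by edges directed away from $T$ and colored by $p,q,r$. By AS, the trilinear map $\theta$ is symmetric and $\theta(1,1,1)=[\Gamma]$. By Holonomy,
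\begin{equation}\label{eq:hol}
\theta(tp,tq,tr)=\theta(p,q,r).
\end{equation}

We claim that
\begin{equation}\label{eq:flip}
\theta(p,q,1)=\theta(p,\bar q,1).
\end{equation}
Write $T(a,b,c)$ for $T$ with its legs continued by strands $a,b,c$, and write $[a,b]$ for the third strand of a vertex at which $a$ and $b$ meet. Add up the IHX relations that move the end of a strand $w$ across the vertices of $T$. Since $T$ is uncolored, the terms in which $w$ ends on an inner edge of $T$ cancel in pairs by AS. What remains is
\[ T([w,a],b,c)+T(a,[w,b],c)+T(a,b,[w,c])=0. \]
Join $a$ to $w$ by an edge colored by $p$, and join $b$ to $c$ by an edge colored by $q$. The first term has a self-loop and vanishes. The third term is $\theta(p,q,1)$. The second term is $-T(a,c,[w,b])=-\theta(p,\bar q,1)$. This proves \eqref{eq:flip}.

Put $u=(1+t)/(1-t)$. Since $\bar u=-u$, \eqref{eq:flip} gives $\theta(u,u,1)=0$. On the other hand,
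\[ u(x)u(y)+u(y)u(z)+u(z)u(x)+1=\frac{4(1-xyz)}{(1-x)(1-y)(1-z)}. \]
Regard this as an identity in $R^{\otimes3}$ and apply $\theta$. The right side gives zero by \eqref{eq:hol}. Hence $[\Gamma]=-3\theta(u,u,1)=0$.
\end{proof}

\subsection{Configuration spaces}
Let $\bConf_k(M)$ be the Fulton--MacPherson compactification of the space $\Conf_k(M)$ of $k$ distinct ordered points \cite{AS,Les1}. It is a compact manifold with corners, and the forgetful maps extend smoothly to it. The space $\bConf_2(M)$ is the blow-up of $M^2$ along the diagonal. Its boundary is the unit tangent bundle $\pr:ST(M)\to M$, which is trivial.

The open codimension one faces $F_A$ of $\bConf_k(M)$ are indexed by the subsets $A\subset\{1,\dots,k\}$ with $|A|\geq2$. The face $F_A$ is a bundle over $\Conf_{k-|A|+1}(M)$. If the points of $A$ collide at $x$, the fiber consists of the injections $y:A\to T_xM$ modulo translations and positive dilations. It has dimension $3|A|-4$.

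For an edge $e$ of a labeled graph, let $\ev_e:\bConf_{2n}(M)\to\bConf_2(M)$ record the tail and the head of $e$. If $e$ is a self-loop, let $\ev_e:\bConf_{2n}(M)\to M$ record its vertex.

\subsection{Local coefficients and trace}
Let $\rho:\pi\to G$ be a homomorphism. We call $\rho$ \emph{acyclic} if $H^*(M;R)=0$, where $\pi$ acts on $R$ by left multiplication. Let $\calR$ be the local system on $M^2$ whose sections are the $R$-valued functions on the universal cover with
\[ r(gx,hy)=\rho(g)\,r(x,y)\,\rho(h)^{-1}\qquad(g,h\in\pi). \]
We also write $\calR$ for its pullback to $\bConf_2(M)$. Its restriction $\calR^\ad$ to the diagonal, computed at the points $(x,x)$ of the cover, is $R$ with the conjugation action. It has the parallel section $1$. If $\rho$ is acyclic, the spectral sequence of the second projection gives
\begin{equation}\label{eq:acyclic}
H^*(M^2;\calR)=0.
\end{equation}

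Let $\Gamma$ be a labeled graph. Lifting the $2n$ points to the universal cover of $M$ identifies a fiber of $\bigotimes_e\ev_e^*\calR$ with $R^{\otimes3n}$; for a self-loop we use $\calR^\ad$. Let $\Tr_\Gamma(r_1\otimes\dots\otimes r_{3n})\in\calA_n(R)$ be the class of $\Gamma$ with colors $r_e$. By Holonomy, this is independent of the lifts. So $\Tr_\Gamma$ maps $\bigotimes_e\ev_e^*\calR$ to the constant system $\calA_n(R)$.

A class $\kappa\in H^1(M;\Z)$ gives $\rho_\kappa(g)=t^{\kappa(g)}\in\wL$. For $\rho_\kappa$, chains with coefficients in $\calR$ are the $\wL$-chains in the equivariant configuration space of \cite{Les2,Wa2}, once the generator $t$ of the covering group is chosen accordingly.

\subsection{The count of AL-graphs}\label{ss:AL}
Let $\kappa:M\to S^1$ be a fibration with connected fiber; we write $\kappa$ also for its class. Let $\xi$ be a generic fiberwise gradient of an oriented fiberwise Morse function. An AL-path alternates between flow lines of $-\xi$ in the fibers and arcs of the critical loci. We use only the following result about these paths.

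\begin{Thm}[{Watanabe \cite{Wa1}, \cite[Theorem~2.7]{Wa2}}]\label{thm:Wa}
The moduli space of AL-paths defines a finite 4-chain $Q(\xi)$ in $\bConf_2(M)$, with coefficients in the local system $\calR$ of $\rho_\kappa$, such that
\[ \partial Q(\xi)=s^*_\xi(M)+ST(z_\xi). \]
Here $s_\xi^*(M)$ is an integral 3-cycle in $ST(M)$ of degree one over $M$, and $ST(z_\xi)$ is the preimage under $\pr$ of a 1-cycle $z_\xi$ in $M$ with coefficients in $\wL$.
\end{Thm}

The cycle $z_\xi$ is a weighted sum of the closed AL-paths. Write $|Q(\xi)|$ for the union of the supports of $Q(\xi)$, $s^*_\xi(M)$ and $ST(z_\xi)$.

Take such gradients $\xi_1,\dots,\xi_{3n}$ for fibrations isotopic to $\kappa$. They are chosen \emph{generic}: for each labeled graph without self-loops, $\bigcap_e\ev_e^{-1}|Q(\xi_e)|$ is a finite set of interior points, at which the chains meet transversally. In \cite[\S3.2]{Wa2}, Watanabe defines
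\[ Z_n(\xi_1,\dots,\xi_{3n})=\sum_\Gamma\Tr_\Gamma\langle Q^\circ(\xi_1),\dots,Q^\circ(\xi_{3n})\rangle_\Gamma,\qquad \wZ_n=Z_n-Z_n^{\mathrm{anomaly}}. \]
The bracket is the intersection number, with local coefficients, of the preimages $\ev_e^{-1}Q^\circ(\xi_e)$. Here $Q^\circ(\xi_e)=Q(\xi_e)$ unless $e$ is a self-loop, in which case it is a certain 1-cycle in $M$. The spin structure is used only to define $Z_n^{\mathrm{anomaly}}$, which is by definition a linear combination of uncolored graphs.

\section{\bf The invariants $\calZ_n$}\label{s:inv}

\subsection{Propagators}
Fix a coefficient ring $R$ and a homomorphism $\rho:\pi\to G$.

\begin{Def}
A \emph{propagator} is a triple $(\omega,\eta,\alpha)$ of closed 2-forms such that
\[ \omega|_{ST(M)}=\eta\cdot1+\pr^*\alpha. \]
Here $\omega$ is a form on $\bConf_2(M)$ with coefficients in $\calR$, $\eta$ is a real form on $ST(M)$ with integral $1$ on each fiber, and $\alpha$ is a form on $M$ with coefficients in $\calR^\ad$.
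\end{Def}

\begin{Prop}\label{prop:exist}
A propagator exists if and only if $\rho$ is acyclic.
\end{Prop}
\begin{proof}
Choose $\eta$ and pull it back to a collar of $ST(M)$. Multiply it by the section $1$ and by a cut-off function equal to $1$ near the boundary, and call the result $\omega^{\mathrm{loc}}$. Then $U=d\omega^{\mathrm{loc}}$ vanishes near the boundary and is a closed form on $M^2$. Up to sign, it is a Thom form of the diagonal. If $\rho$ is acyclic, then $U=d\Phi$ on $M^2$ by \eqref{eq:acyclic}. The form $\omega=\omega^{\mathrm{loc}}-\Phi$ is part of a propagator, with $\alpha$ the restriction of $-\Phi$ to the diagonal.

Conversely, let $\omega$ be part of a propagator and let $a$ be a closed form on $M$ with coefficients in $R$. Integrate $\omega(x,y)\wedge a(y)$ along the fibers of $\bConf_2(M)\to M$, $(x,y)\mapsto x$. By Stokes' theorem, the differential of the result is $\pm a$.
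\end{proof}

\subsection{The invariant of an acyclic representation}
Given propagators $(\omega_e,\eta_e,\alpha_e)$ for $e=1,\dots,3n$, put
\begin{equation}\label{eq:def}
\calZ_n=\sum_\Gamma\int_{\bConf_{2n}(M)}\Tr_\Gamma\bigwedge_e\ev_e^*\omega_e^\circ\ \in\ \calA_n(R)\otimes\R,
\end{equation}
where $\omega_e^\circ=\alpha_e$ if $e$ is a self-loop of $\Gamma$, and $\omega_e^\circ=\omega_e$ otherwise.

\begin{Thm}\label{thm:general}
Let $\rho$ be acyclic. The class $\calZ_n(M,\rho)\in\bA_n(R)\otimes\R$ of \eqref{eq:def} is independent of the propagators. It is natural under orientation preserving diffeomorphisms and under homomorphisms of coefficient rings. If $1-g$ is invertible for some $g\in G$, then $\bA_n(R)=\calA_n(R)$, so \eqref{eq:def} itself is an invariant.
\end{Thm}

\begin{Exa}\label{exa:L2}
Let $M$ be aspherical, let $R$ be the algebra of operators affiliated with the von Neumann algebra of $\pi$, and let $G=\pi$. The $L^2$-Betti numbers of $M$ vanish, by \cite[Theorem~4.1]{Lu} and geometrization. So the combinatorial Laplacians are injective, and hence invertible over $R$ \cite[Chapter~8]{Lu}. The same holds for $1-g$ when $g\ne1$. Thus the inclusion $\pi\to R^\times$ is acyclic, and Theorem~\ref{thm:general} gives an invariant of every closed oriented aspherical 3-manifold.
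\end{Exa}

\subsection{An invariant of $M$ and the main theorem}
Let $H=H_1(M;\Z)/\mathrm{Torsion}$, and let $\calK(M)$ be the set of $\kappa\in H^1(M;\Z)$ for which $\rho_\kappa$ is acyclic. By the Wang sequence, $\calK(M)$ contains the class of every fibration. Assume that $\calK(M)$ is not empty. Each $\kappa$ gives a ring homomorphism $\kappa_*:\Q[H]\to\Lambda$. Put
\[ R_M=S^{-1}\Q[H],\qquad S=\{s\in\Q[H]\,;\,\kappa_*(s)\neq0\text{ for all }\kappa\in\calK(M)\}. \]
This is a coefficient ring with $G=H$. For $\kappa\in\calK(M)$, the map $\kappa_*$ extends to $R_M\to\wL$. By Proposition~\ref{prop:uncolored}, it induces $\kappa_*:\bA_n(R_M)\to\calA_n(\wL)$.

\begin{Lem}\label{lem:RM}
The natural map $\rho_M:\pi\to H\subset R_M^\times$ is acyclic.
\end{Lem}
\begin{proof}
A triangulation of $M$ gives a finite based free cochain complex over $\Q[H]$. Let $d$ be its differential, $d^*$ the conjugate transpose, and $D=dd^*+d^*d$. Let $\kappa\in\calK(M)$. Apply $\kappa_*$ and substitute for $t$ a complex number of modulus one. With finitely many exceptions, the resulting complex is acyclic, and then $D$ becomes a positive definite Hermitian matrix. Hence $\kappa_*(\det D)\ne0$, and so $\det D\in S$. Over $R_M$, the map $D$ is therefore a chain automorphism that is homotopic to zero.
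\end{proof}

Put $\calZ_n(M)=\calZ_n(M,\rho_M)\in\bA_n(R_M)\otimes\R$. By Theorem~\ref{thm:general}, an orientation preserving diffeomorphism $M\to M'$ takes $\calZ_n(M)$ to $\calZ_n(M')$ under the induced isomorphism $R_M\to R_{M'}$.

\begin{Thm}\label{thm:main}
Let $\kappa:M\to S^1$ be a fibration with connected fiber. Let $\xi_1,\dots,\xi_{3n}$ be generic as in \S\ref{ss:AL}, for arbitrary oriented fiberwise Morse functions. Then, for every spin structure $\mathfrak{s}$,
\[ \wZ_n(\xi_1,\dots,\xi_{3n},\mathfrak{s})=Z_n(\xi_1,\dots,\xi_{3n})=\calZ_n(M,\rho_\kappa)=\kappa_*\calZ_n(M). \]
In particular, $\wZ_n$ depends only on $M$ and the class of $\kappa$.
\end{Thm}

The Morse functions need not be concordant to one another. We write $\wZ_n(M,\kappa)$ for the common value.

\section{\bf Proof of invariance}\label{s:proof}

\subsection{Homotopies of propagators}
For a closed real 2-form $\gamma$ on $M$, we may replace a propagator $(\omega,\eta,\alpha)$ by $(\omega,\eta-\pr^*\gamma,\alpha+\gamma\cdot1)$. Call this a \emph{shift}. It changes \eqref{eq:def} by graphs with a self-loop colored by $1$, hence not at all, by Lemma~\ref{lem:bridge}(1).

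\begin{Lem}\label{lem:homotopy}
Let $(\omega^i,\eta^i,\alpha^i)$, $i=0,1$, be propagators. After a shift of the second one, they are the restrictions to $s=0,1$ of closed forms $\tilde\omega$, $\tilde\eta$, $\tilde\alpha$ on the products of $[0,1]\ni s$ with $\bConf_2(M)$, $ST(M)$, $M$, such that $\tilde\eta$ is real and $\tilde\omega=\tilde\eta\cdot1+\pr^*\tilde\alpha$ on $[0,1]\times ST(M)$.
\end{Lem}
\begin{proof}
Since $ST(M)\cong M\times S^2$, we have $\eta^1-\eta^0=\pr^*\gamma+d\zeta$ for real forms $\gamma,\zeta$ with $\gamma$ closed. After a shift, $\gamma=0$.

By the Thom isomorphism, the sequence of the pair $(M^2,\Conf_2(M))$ contains
\[ H^2(M^2;\calR)\to H^2(\bConf_2(M);\calR)\to H^0(M;\calR^\ad), \]
where the second map is, up to sign, integration along the fibers of $ST(M)$. The first group vanishes by Proposition~\ref{prop:exist} and \eqref{eq:acyclic}. Hence $\omega^1-\omega^0=d\nu$ for some $\nu$.

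On $ST(M)$ we get $\pr^*(\alpha^1-\alpha^0)=d(\nu-\zeta\cdot1)$. With coefficients in $\calR^\ad$, the map $\pr^*$ is injective on $H^2$ and bijective on $H^1$. So $\alpha^1-\alpha^0=d\beta$ for some $\beta$. After adding a closed form to $\beta$, the closed form $\nu|_{ST(M)}-\zeta\cdot1-\pr^*\beta$ is exact. Extend a primitive over $\bConf_2(M)$ and subtract its differential from $\nu$. Now $\nu|_{ST(M)}=\zeta\cdot1+\pr^*\beta$, and we take
\[ \tilde\omega=\omega^0+d(s\nu),\qquad \tilde\eta=\eta^0+d(s\zeta),\qquad\tilde\alpha=\alpha^0+d(s\beta).\qedhere \]
\end{proof}

\subsection{Cancellation of the faces}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Given two systems of propagators, join them edge by edge using Lemma~\ref{lem:homotopy}. By Stokes' theorem, the two values of \eqref{eq:def} differ, up to sign, by
\[ \sum_\Gamma\sum_A\int_{[0,1]\times F_A}\Tr_\Gamma\bigwedge_e\ev_e^*\tilde\omega_e^\circ. \]
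On $F_A$ we use the same lift to the universal cover for all points of $A$. Let $x$ be the point at which they collide. An edge $e$ joining two distinct vertices of $A$ carries the form $\ev_e^*\tilde\eta_e\cdot1+\tilde\alpha_e(x)$. Expand the product, and let $I(\Gamma,A,E)$ be the term in which the set of edges carrying $\tilde\eta$ is $E$. In this term, the edges in $E$ are colored by $1$, and the forms on all other edges are pulled back from the base $[0,1]\times\Conf_{2n-|A|+1}(M)$. We distinguish five cases according to the subgraph $(A,E)$, which has no self-loops.

\emph{Case 1: $(A,E)$ has $k\geq2$ components.} The integrand depends only on the base point and on the configuration of each component modulo its own translations and dilations. These configurations have total dimension at most $3|A|-3k<3|A|-4$. So the integrand is pulled back from a manifold of smaller dimension, and it is zero.

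\emph{Case 2: $(A,E)$ is connected, $|A|\geq3$, and some vertex $v$ is univalent.} The integrand depends only on the base point, the configuration of $A\setminus\{v\}$ modulo translations and dilations, and the direction of the edge at $v$. The last two have total dimension $3|A|-5$. Again the integrand is zero.

\emph{Case 3: $(A,E)$ is connected and has a bivalent vertex but no univalent vertex.} Let $v$ be the bivalent vertex with the smallest label. Let $e,e'\in E$ join $v$ to $a,b$ respectively, where $a=b$ is allowed. Consider the map $\iota$ that replaces $y_v$ by $y_a+y_b-y_v$ and fixes the other points. It is an involution of the complement of a null set in $F_A$. It preserves the base point, and it reverses the orientation because $\det(-\mathrm{id}_{\R^3})=-1$.

Let $h_1,h_2$ be the halves of $e$ at $a,v$, and let $h_3,h_4$ be the halves of $e'$ at $v,b$. Define $\Gamma'$ by exchanging the places of $h_1$ and $h_3$, and those of $h_2$ and $h_4$. We have
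\[ y_b-\iota(y)_v=y_v-y_a,\qquad \iota(y)_v-y_a=y_b-y_v. \]
So $\iota$ pulls back the form on each edge of $\Gamma'$ to the form on the edge of $\Gamma$ with the same label. The permutation $(h_1h_3)(h_2h_4)$ is even, and $e,e'$ are both colored by $1$. Hence $\Tr_\Gamma$ and $\Tr_{\Gamma'}$ agree on the colorings that occur. It follows that $I(\Gamma',A,E)=-I(\Gamma,A,E)$. Since $\Gamma\mapsto\Gamma'$ is an involution on the terms of this case, they add up to zero.

\emph{Case 4: $A=\{u,v\}$ and $E=\{e\}$.} Say $e_-$ is at $u$ and $e_+$ is at $v$. Let $h_1,\dots,h_4$ be the other half-edges at $u$ and $v$. Consider the six labeled graphs obtained by distributing them in all ways, two at $u$ and two at $v$. Before the trace is taken, the six integrands are the same. Indeed, an edge with both halves among the $h_i$ carries $\tilde\alpha(x)$, whether it is a self-loop or joins $u$ and $v$. By the rule for vertex-orientations, the sum of the six traces of any coloring that occurs is
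\[ \pm\frac14\sum_{\varsigma\in\mathfrak{S}_4}\mathrm{sgn}(\varsigma)\,(h_{\varsigma(1)}h_{\varsigma(2)}|h_{\varsigma(3)}h_{\varsigma(4)}). \]
This is zero by IHX.

\emph{Case 5: all vertices of $(A,E)$ are trivalent.} As $\Gamma$ is connected, $(A,E)=\Gamma$. The term is a real multiple of an uncolored graph.

These cases are exhaustive. So the difference lies in $\calU_n(R)\otimes\R$. Naturality follows, since diffeomorphisms and homomorphisms of coefficient rings take propagators to propagators. The last assertion is Proposition~\ref{prop:uncolored}.
\end{proof}

\subsection{From AL-graphs to integrals}
Let $R=\wL$ and $\rho=\rho_\kappa$. We orient the fibers of $ST(M)$ so that the boundary value of a form dual to a chain as in Theorem~\ref{thm:Wa} has fiber integral $+1$. This convention does not depend on $\xi$, because $s^*_\xi(M)$ has degree one.

\begin{Lem}\label{lem:dual}
Let $O$ be an open neighborhood of $|Q(\xi)|$ in $\bConf_2(M)$. There is a propagator $(\omega,\eta,\alpha)$ such that $\omega$ has compact support in $O$ and is dual to $[Q(\xi)]\in H_4(O,\partial O;\calR)$.
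\end{Lem}
\begin{proof}
By Lefschetz duality there is a closed form $\omega'$ with compact support in $O$ that is dual to $Q(\xi)$. Its restriction to $\partial O=O\cap ST(M)$ is dual to $\partial Q(\xi)$, with the appropriate sign convention for duals on $\partial O$. Choose a closed real form $\eta$ with compact support in $\partial O$ that is dual to $s^*_\xi(M)$. It has fiber integral $1$. Choose a closed form $\alpha$ on $M$, supported near $z_\xi$, such that $\pr^*\alpha$ has compact support in $\partial O$ and is dual to $ST(z_\xi)$. By Theorem~\ref{thm:Wa},
\[ \omega'|_{\partial O}-\eta\cdot1-\pr^*\alpha=d\nu \]
for a form $\nu$ with compact support in $\partial O$. Extend $\nu$ with compact support in $O$, and put $\omega=\omega'-d\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The term $Z_n^{\mathrm{anomaly}}$ is zero by Proposition~\ref{prop:uncolored}. This gives the first equality. The third is the naturality in Theorem~\ref{thm:general}.

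For the second, note that graphs with self-loops contribute zero to both sides, by Lemma~\ref{lem:bridge}(2). For every other $\Gamma$, the set $\bigcap_e\ev_e^{-1}|Q(\xi_e)|$ is finite and interior. By compactness, there are neighborhoods $O_e$ of $|Q(\xi_e)|$ such that, for all these $\Gamma$, the set $\bigcap_e\ev_e^{-1}(O_e)$ lies in a disjoint union of small interior balls about the intersection points. Choose $\omega_e$ as in Lemma~\ref{lem:dual}. The local systems for the different $\xi_e$ are the same, because the fibrations are isotopic. The form $\bigwedge_e\ev_e^*\omega_e$ is supported in the balls. Since the cup product with supports is dual to transversal intersection, its integral over each ball is the local intersection number, including the coefficient. Applying $\Tr_\Gamma$ and summing, we see that \eqref{eq:def} equals $Z_n(\xi_1,\dots,\xi_{3n})$ for these propagators. By Theorem~\ref{thm:general}, it also equals $\calZ_n(M,\rho_\kappa)$.
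\end{proof}

\section{\bf Nontriviality of $\wZ_n$}\label{s:nontrivial}

Let $\Sigma$ be a closed oriented surface with a base point, and let $\varphi$ be an orientation preserving diffeomorphism of $\Sigma$ fixing that point. Let $M_\varphi$ be the quotient of $\Sigma\times\R$ by $T(x,s)=(\varphi(x),s+1)$, and let $\kappa$ be the projection to $\R/\Z$.

\begin{Thm}\label{thm:nontrivial}
For every $n\geq1$ there are a surface $\Sigma$, a diffeomorphism $\varphi$, an element $\psi$ of the Torelli group and a linear map $W:\calA_n(\wL)\to\R$ such that $b_1(M_{\varphi\psi^k})=1$ for all $k\in\Z$ and
\[ k\mapsto W\bigl(\wZ_n(M_{\varphi\psi^k},\kappa)\bigr) \]
is a polynomial of degree exactly $2n$. Moreover, the values of $\wZ_n$ on fibered manifolds with $b_1=1$ span an infinite-dimensional subspace of $\calA_n(\wL)$.
\end{Thm}

We first construct $W$, and then express $W(\wZ_n)$ through triple cup products.

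\subsection{A weight system by residues}
Put $L=\Z^{n+1}$. Fix an injective homomorphism $\chi:L\to\R_{>0}$ to the multiplicative group, a real skew-symmetric bilinear form $\sigma$ on $L$, and positive integers $d_1,\dots,d_{n+1}$ with sum $3n$.

We regard $\ell\in L$ as a linear form $\ell(x)$ in $x_1,\dots,x_{n+1}$. The \emph{leading variable} of $\ell\ne0$ is the $x_i$ of smallest index occurring in it. We work in the field $\R((x_1))\cdots((x_{n+1}))$, which contains all power series in the $x_i$. Let $\Cf$ denote the coefficient of $\prod_ix_i^{-d_i}$. The expansion of $1/\ell(x)$ is homogeneous of degree $-1$, and only the leading variable has negative exponents in it. Linear forms with distinct leading variables are independent. Hence, for a power series $F$ and nonzero $\ell_1,\dots,\ell_k\in L$,
\begin{equation}\label{eq:Cf}
\Cf\frac{F}{\ell_1\cdots\ell_k}\ne0\ \Longrightarrow\ k\geq3n\text{ and the }\ell_j\text{ span }L\otimes\R.
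\end{equation}
If $k=3n$, this coefficient is $F(0)\,\Cf(1/\ell_1\cdots\ell_k)$.

A \emph{flow} $m$ on a graph $\Gamma$ assigns to each half-edge $h$ a nonzero $m_h\in L$, so that $m_{e_+}=-m_{e_-}$ and the three values at each vertex add up to zero. Write $m_e=m_{e_-}$. For vertex-oriented $\Gamma$, put
\[ w(\Gamma,m)=\prod_v\sigma(m_{h_1},m_{h_2}), \]
where $(h_1,h_2,h_3)$ are the half-edges at $v$ in cyclic order. Since $m_{h_1}+m_{h_2}+m_{h_3}=0$, each factor is alternating in $h_1,h_2,h_3$. For colors $r_e\in\wL$, put
\begin{equation}\label{eq:W}
W(\Gamma(r))=\sum_mw(\Gamma,m)\,\Cf\prod_er_e\bigl(\chi(m_e)\exp m_e(x)\bigr).
\end{equation}

\begin{Lem}\label{lem:W}
The sum \eqref{eq:W} has finitely many nonzero terms and defines a linear map $W:\calA_n(\wL)\to\R$. It is zero if no $r_e$ has a pole in $\chi(L)\setminus\{1\}$.
\end{Lem}
\begin{proof}
By \eqref{eq:Cf}, a nonzero term has $n+1$ edges whose values $m_e$ are independent and for which $\chi(m_e)$ is a pole of $r_e$. This proves the last assertion. As $\chi$ is injective, there are finitely many possibilities for these edges and values. They determine $m$, because a flow is a homomorphism to $L$ from the group $H^1(\Gamma;\Z)$ of rank $n+1$.

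Linearity and AS are clear. Orientation reversal replaces $m_e$ by $-m_e$ and $r_e(t)$ by $r_e(t^{-1})$, and so preserves each term. Holonomy holds because the values at a vertex add up to zero.

For IHX, fix the values on all edges except the middle one, and let $a,b,c,d$ be the values on the four adjacent half-edges. Then $a+b+c+d=0$, and the value on the middle edge is determined in each of the three graphs. The factor $\Cf$ is the same for all three. Substituting $d=-a-b-c$ gives
\[ \sigma(a,b)\sigma(c,d)+\sigma(b,c)\sigma(a,d)+\sigma(c,a)\sigma(b,d)=0. \]
If the middle value is zero in one of the graphs, that term is absent from \eqref{eq:W}, but then the corresponding product above is also zero.
\end{proof}

We extend $W$ linearly to $\calA_n(\wL)\otimes\R$.

\subsection{Poles of the propagator}
Suppose that the action $\varphi^*$ on $V=H^1(\Sigma;\R)$ is semisimple and does not have the eigenvalue $1$. Then $M=M_\varphi$ has $b_1=1$. Let $\delta(t)$ be $t-1$ times the minimal polynomial of $\varphi^*$. Its roots are simple.

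For $\lambda>0$, $\lambda\neq1$, let $\R_\lambda$ be the local system on $M$ whose forms are the forms $a$ on $\Sigma\times\R$ with $T^*a=\lambda a$. By the Wang sequence, $H^0(M;\R_\lambda)=0$, and restriction to $\Sigma$ identifies $H^1(M;\R_\lambda)$ with $V_\lambda=\ker(\varphi^*-\lambda)$. The intersection form $a\cdot b=\int_\Sigma a\wedge b$ pairs $V_\lambda$ and $V_{1/\lambda}$ perfectly. Put
\[ C_\lambda=\sum_ia_i\otimes b_i\in V_\lambda\otimes V_{1/\lambda}, \]
where $(a_i)$, $(b_i)$ are bases with $b_i\cdot a_j=\delta_{ij}$. Exchanging the factors takes $C_\lambda$ to $-C_{1/\lambda}$. Choose $\mu_\varphi\in\bigwedge^3V^*$ such that
\[ \mu_\varphi(a,b,c)=\int_Ma\wedge b\wedge c\qquad(a\in V_\lambda,\ b\in V_{\lambda'},\ c\in V_{\lambda''},\ \lambda\lambda'\lambda''=1) \]
for all positive eigenvalues $\lambda,\lambda',\lambda''$. Its other components will play no role.

Let $\Gamma$ be a labeled graph with a flow $m$, and let $\mu\in\bigwedge^3V^*$. Put $C_{\chi(m_e)}$ on each edge $e$, with its first factor on $e_-$. Evaluate $\mu$ at each vertex in the cyclic order, and let $J(\Gamma,m;\mu)$ be the resulting number. It is zero unless every $\chi(m_e)$ is an eigenvalue. So
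\begin{equation}\label{eq:P}
P(\mu)=\sum_\Gamma\sum_mw(\Gamma,m)\,J(\Gamma,m;\mu)\,\Cf\prod_e\frac1{m_e(x)}
\end{equation}
is a finite sum. It is a homogeneous polynomial of degree $2n$ in $\mu$, and depends on $\varphi$ only through $\varphi^*$.

\begin{Prop}\label{prop:pole}
$W(\wZ_n(M_\varphi,\kappa))=\pm P(\mu_\varphi)$, with a sign depending only on $n$.
\end{Prop}
\begin{proof}
Use the coefficient ring $\Lambda$ with $\rho(T)=t$. By the Wang sequence, $\delta$ annihilates $H^*(M;\Lambda)$. Since $\Lambda$ is a principal ideal domain, multiplication by $\delta$ on the cellular cochain complex of $M$ is homotopic to zero. The cochain complex of $M^2$ is the tensor product of this complex with another one, so $\delta$ also annihilates $H^*(M^2;\calR)$. With the notation of the proof of Proposition~\ref{prop:exist}, there is thus a form $\Phi$ on $M^2$ with Laurent polynomial coefficients such that
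\begin{equation}\label{eq:Phi}
d\Phi(t)=\delta(t)\,U(t).
\end{equation}
Then $\omega=\omega^{\mathrm{loc}}-\Phi/\delta$ is part of a propagator over $\wL$. By Theorem~\ref{thm:main}, we may compute $\wZ_n$ by putting it on every edge.

Let $\lambda\neq1$ be a positive root of $\delta$. The form $\Phi(\lambda)$ is closed. Put
\[ C'_\lambda=\frac{[\Phi(\lambda)]}{\lambda\delta'(\lambda)}\in H^2(M^2;\R_\lambda\boxtimes\R_{1/\lambda})=V_\lambda\otimes V_{1/\lambda}. \]
We claim that $C'_\lambda=\pm C_\lambda$ with a universal sign. Let $s_1,s_2$ be the real coordinates on $(\Sigma\times\R)^2$. The form $t\,\partial_t\Phi-(s_1-s_2)\Phi$ has the same equivariance as $\Phi$. By \eqref{eq:Phi}, its differential at $t=\lambda$ is $\lambda\delta'(\lambda)U(\lambda)-(ds_1-ds_2)\wedge\Phi(\lambda)$. Hence
\[ [ds_1-ds_2]\cup C'_\lambda=[U(\lambda)]. \]
Multiply this by $b\in V_{1/\lambda}$ on the first factor and by $ds\wedge a$, $a\in V_\lambda$, on the second, and integrate over $M^2$. Recall that $U$ is a Thom form up to sign, and that $\int_Mds\wedge a\wedge b=a\cdot b$. Writing $C'_\lambda=\sum_ia'_i\otimes b'_i$, we obtain
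\[ \sum_i(a'_i\cdot b)(b'_i\cdot a)=\pm\,a\cdot b \]
for all $a,b$, with a universal sign. This proves the claim.

A graph with a self-loop has no flows. For any other $\Gamma$, its term in \eqref{eq:def} is $\Tr_\Gamma\bigl(N_\Gamma/\prod_e\delta(t_e)\bigr)$. Here the Laurent polynomial $N_\Gamma(t_1,\dots,t_{3n})$ is the integral of $\bigwedge_e\ev_e^*(\delta\omega^{\mathrm{loc}}-\Phi)(t_e)$ over a fundamental domain. Fix a flow $m$ and put $\lambda_e=\chi(m_e)\neq1$. The roots of $\delta$ are simple and there are $3n$ edges. So, by \eqref{eq:Cf}, the term of $m$ in \eqref{eq:W} vanishes unless all $\lambda_e$ are roots of $\delta$. In that case $\delta(\lambda_e\exp u)=\lambda_e\delta'(\lambda_e)u+O(u^2)$, and the term is
\[ w(\Gamma,m)\,\frac{N_\Gamma(\lambda_1,\dots,\lambda_{3n})}{\prod_e\lambda_e\delta'(\lambda_e)}\,\Cf\prod_e\frac1{m_e(x)}. \]
At $t_e=\lambda_e$ the form $\delta\omega^{\mathrm{loc}}$ drops out. The integrand becomes an ordinary closed form on $M^{2n}$, because $m$ is a flow. So the middle factor is $(-1)^{3n}\int_{M^{2n}}\bigwedge_e\ev_e^*C'_{\lambda_e}$. To evaluate this integral, reorder the $6n$ classes of degree one vertex by vertex. This is an even permutation, by the rule for vertex-orientations. The result is $\pm J(\Gamma,m;\mu_\varphi)$.
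\end{proof}

\subsection{Torelli surgery}
Let $\psi$ fix the base point and act trivially on $V$. Each $a\in V$ extends uniquely to a class $\hat a\in H^1(M_\psi;\R)$ that vanishes on the circle through the base point. Put
\[ \tau(\psi)(a,b,c)=\int_{M_\psi}\hat a\wedge\hat b\wedge\hat c. \]
Up to sign this is the Johnson homomorphism \cite{Jo2,Ha}. We use Johnson's theorem \cite{Jo1}: in genus at least 3, $\tau$ is a surjective homomorphism from the pointed Torelli group to the lattice $\bigwedge^3H_1(\Sigma;\Z)\subset\bigwedge^3V^*$.

\begin{Lem}\label{lem:Johnson}
One may take $\mu_{\varphi\psi}=\mu_\varphi+\tau(\psi)$.
\end{Lem}
\begin{proof}
Represent $a\in H^1(M_\varphi;\R_\lambda)$ by a closed form on $\Sigma\times[0,1]$ that is pulled back from forms $a^0$, $a^1$ on $\Sigma$ near the two ends, with $\varphi^*a^1=\lambda a^0$. Represent $\hat a$ by a closed form on $\Sigma\times[-1,0]$ that equals $\psi^*a^0$ near $s=-1$ and $a^0$ near $s=0$. Since $(\varphi\psi)^*a^1=\lambda\psi^*a^0$, these two forms together represent the class in $H^1(M_{\varphi\psi};\R_\lambda)$ that restricts to $a$ on $\Sigma$. The integral of a triple product is the sum of its integrals over the two cylinders.
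\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nontrivial}]
\emph{Choice of the weight system.} Let $\Gamma_0$ be a 3-edge-connected labeled graph with $2n$ vertices, for example a $2n$-gon together with its $n$ long diagonals. Identify $L$ with $H^1(\Gamma_0;\Z)$, using the basis given by the edges outside a spanning tree. Let $m^0_e\in L$ be the class of the cochain dual to $e$. The values on any two distinct edges are linearly independent, since otherwise a nonzero coboundary would be supported on two edges. So $m^0$ is a flow, and its $6n$ values $m_h^0$ are distinct.

For generic $\sigma$ we have $w(\Gamma_0,m^0)\neq0$; fix such a $\sigma$. Let $d_i$ be the number of edges for which $m^0_e$ has leading variable $x_i$. Then $d_i\geq1$, by the choice of basis. Also $\Cf\prod_e1/m^0_e(x)\neq0$, since this is the coefficient of the leading monomial. By Dirichlet's unit theorem, there is an injective $\chi$ whose values are positive real algebraic units. Fix any such $\chi$.

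\emph{Choice of $\varphi$.} Let $B_e$ be the companion matrix of the minimal polynomial of the unit $\chi(m^0_e)\ne1$. The matrix $\bigoplus_e\bigl(B_e\oplus{}^tB_e^{-1}\bigr)$ is integral, symplectic and semisimple. It has all the $\chi(m^0_h)$ as eigenvalues, and does not have the eigenvalue $1$. It is $\varphi^*$ for a diffeomorphism $\varphi$ of a surface of genus at least 3.

\emph{The polynomial $P$ is not zero.} For each half-edge $h$ of $\Gamma_0$, choose $y_h\in V^*$ that factors through the spectral projection onto $V_{\chi(m_h^0)}$. We can do this so that $y_{e_-}\otimes y_{e_+}$ is nonzero on $C_{\chi(m^0_e)}$ for every $e$. Put
\[ \mu_0=\sum_vy_{h_1}\wedge y_{h_2}\wedge y_{h_3}, \]
where $v$ runs over the vertices of $\Gamma_0$ and $h_1,h_2,h_3$ are the half-edges at $v$. Since the $6n$ eigenvalues $\chi(m_h^0)$ are distinct, the term of $(\Gamma_0,m^0)$ in $P(\mu_0)$ is a product of nonzero numbers.

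Suppose that $J(\Gamma,m;\mu_0)\neq0$. Then the three values of $m$ at each vertex of $\Gamma$ are the three values of $m^0$ at some vertex of $\Gamma_0$. Sending each half-edge to the half-edge of $\Gamma_0$ with the same value gives a covering map $\Gamma\to\Gamma_0$. It is an isomorphism, because both graphs have $2n$ vertices. So $(\Gamma,m)$ arises from $(\Gamma_0,m^0)$ by relabeling and by reversing edges.

These operations do not change the summand in \eqref{eq:P}. Indeed, $wJ$ is independent of the vertex-orientation, as both factors alternate at each vertex. For a fixed vertex-orientation, reversing an edge $e$ changes the signs of $J$ and of $m_e(x)$, and leaves $w$ unchanged. Thus $P(\mu_0)$ is a positive multiple of the term of $(\Gamma_0,m^0)$, and $P\neq0$.

\emph{Conclusion.} A nonzero polynomial does not vanish on a full lattice. By Johnson's theorem, there is $\psi$ with $P(\tau(\psi))\neq0$. Proposition~\ref{prop:pole} and Lemma~\ref{lem:Johnson} give
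\[ W\bigl(\wZ_n(M_{\varphi\psi^k},\kappa)\bigr)=\pm P\bigl(\mu_\varphi+k\,\tau(\psi)\bigr). \]
This is a polynomial in $k$ whose coefficient of $k^{2n}$ is $\pm P(\tau(\psi))$.

Finally, let finitely many elements of $\calA_n(\wL)$ be given, and represent them by colored graphs. The colors have finitely many poles. For large $N$, the image of $\chi^N$ contains none of these poles other than $1$. Carry out the construction with $\chi^N$ in place of $\chi$. By Lemma~\ref{lem:W}, $W$ vanishes on the given elements, but it does not vanish on all values of $\wZ_n$. So these values span an infinite-dimensional space.
\end{proof}

\section{\bf Concluding remarks}\label{s:rem}

\subsection{Polynomial colors}
Theorem~\ref{thm:main} turns the surgery formula \cite[Theorem~5.6]{Wa2} into a statement about the filtration of \cite[\S5.3]{Wa2} that forgets Morse functions. It is suggested there that this filtration is related to $\calA_n(\Lambda)$. The natural map $\calA_n(\Lambda)\to\calA_n(\wL)$ kills all uncolored graphs, by Proposition~\ref{prop:uncolored}. In degree one it kills everything.

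\begin{Prop}\label{prop:poly}
The map $\calA_1(\Lambda)\to\calA_1(\wL)$ is zero.
\end{Prop}
\begin{proof}
The dumbbell graph vanishes by Lemma~\ref{lem:bridge}. For the theta graph, use $\theta$ from the proof of Proposition~\ref{prop:uncolored}, with $T$ a single vertex. By \eqref{eq:hol}, it suffices to treat the elements $\langle a,b\rangle=\theta(t^a,t^b,1)$. Symmetry, \eqref{eq:hol} and \eqref{eq:flip} give
\[ \langle a,b\rangle=\langle b,a\rangle=\langle a,-b\rangle=\langle a-b,b\rangle. \]
So $\langle a,b\rangle=\theta_{\gcd(a,b)}$, where $\theta_k=\langle k,0\rangle$. We know that $\theta_0=0$. For $k\geq1$ and $q=(1-t)^{-1}$, the same rules give
\[ \theta(t^k,q,1)=\theta(1,t^{-k}q,t^{-k})=\theta(t^k,t^{-k}q,1). \]
Since $(t^{-k}-1)q=t^{-1}+\dots+t^{-k}$, it follows that $\sum_{j=1}^k\theta_{\gcd(j,k)}=0$. By induction, $\theta_k=0$ for all $k$.
\end{proof}

\subsection{What is not proved here}
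We have not determined the kernel of $\calA_n(\Lambda)\to\calA_n(\wL)$ for $n\geq2$, nor the graded quotients of the filtration of \cite{Wa2}. Lescop's 2-loop invariant \cite{Les2} allows fewer denominators, and can detect the Casson--Walker invariant of a connected summand through the uncolored theta graph. That graph is zero in $\calA_1(\wL)$, so our results do not give a higher loop extension of this finer invariant. We have not compared $\calZ_n$ with the invariants of \cite{Oh,Wa3}, and we do not know whether the invariant of Example~\ref{exa:L2} is nonzero.

\end{document}
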